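\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\LC}{\mathcal{LC}}
\newcommand{\cB}{\mathcal B}
\newcommand{\Ak}{{\mathcal A_k}}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Var}{Var}

\title{Robust Proper Learning of Log-concave Distributions\\ in Linear Time with the Optimal Approximation Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the task of computing, from samples of an arbitrary distribution $f$ on $\R$ or $\Z$, a log-concave distribution within total variation distance $\alpha\cdot\opt+\eps$ of $f$. Here $\opt$ is the distance from $f$ to the log-concave family. Diakonikolas, Kane and Stewart achieved an unspecified constant $\alpha$ with $n=O(\eps^{-5/2})$ samples in time $\tO(n^{8/5})$, and asked for near-linear time.

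We show that the problem has a threshold $\alpha^*$, the same on both domains, with $17/8\le\alpha^*<3$. Every constant $\alpha>\alpha^*$ is achieved with the optimal number $n$ of samples in time $O(n)$. No $\alpha<\alpha^*$ is achievable with any number of samples and any running time.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

An algorithm that fits a family of distributions to data should use few samples, run quickly, and remain accurate when the data come from outside the family. It is called \emph{proper} if its output belongs to the family. Properness matters whenever later computations rely on the shape of the estimate.

For univariate log-concave distributions, the cost of properness has been unclear in two respects. Non-proper robust learning takes near-linear time~\cite{ADLS}, while the known proper algorithm is polynomially slower~\cite{DKS}. Moreover, the best robustness guarantee available to a proper learner was unknown, even with unlimited resources. This paper addresses both questions with one algorithm.

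\subsection{Our Results and Comparison to Prior Work}

Let $D$ be $\R$ or $\Z$. A function $g:D\to\R_+$ is \emph{log-concave} if its support is an interval on which $\log g$ is concave. We write $\LC(D)$ for the log-concave densities and $d(\cdot,\cdot)$ for total variation distance.

\begin{definition}
An \emph{$\alpha$-agnostic proper learner} receives $\eps,\delta\in(0,1/2)$ and $n(\eps,\delta)$ samples from an arbitrary density $f$ on $D$. It returns $h\in\LC(D)$ such that $d(f,h)\le\alpha\cdot\opt+\eps$ with probability at least $1-\delta$, where $\opt=\inf_{g\in\LC(D)}d(f,g)$.
\end{definition}

\begin{theorem}[Main Result]\label{main}
There is a constant $\alpha^*$ with $17/8\le\alpha^*<3$ such that the following hold for both $D=\R$ and $D=\Z$.
\begin{itemize}
\item[(a)] For every constant $\alpha>\alpha^*$ there is an $\alpha$-agnostic proper learner that uses $n=O(\eps^{-5/2}+\eps^{-2}\log(1/\delta))$ samples and runs in time $O(n)$.
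\item[(b)] For $\alpha<\alpha^*$ there is no $\alpha$-agnostic proper learner.
\end{itemize}
\end{theorem}

In particular, error $3\,\opt+\eps$ is achievable in linear time. The sample size is optimal: see \cite{DL,CDSSa} for the first term, while the second is the cost of a two-point test. The constant $\alpha^*$ is given by a variational formula (Definition~\ref{def:star}). We do not determine its numerical value.

The closest earlier result is \cite[Theorem 3]{DKS}, which gives error $O(\opt)+\eps$ in time $\tO(n^{8/5})$ for $\delta=1/10$. To our knowledge, that running time had not been improved. Theorem~\ref{main} answers the question about near-linear time posed there.

\subsection{Related Work}

\paragraph{Learning Log-concave Distributions.}
The fast robust algorithms of \cite{CDSSa,ADLS} output piecewise polynomials and are not proper. The same is true of the recent algorithm of Compton and Li~\cite{CL} for Hellinger distance. Baraud, Halconruy and Maillard~\cite{BHM} give a proper estimator on $\R$ with factor $3$ and the optimal rate. It is defined by a minimax problem over the whole family, for which we know of no fast algorithm.

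\paragraph{Approximation Factors.}
Yatracos' method~\cite{Yat,DL} learns any finite family properly with factor $3$. Bousquet, Kane and Moran~\cite{BKM} showed that $3$ is necessary for some finite families, whereas non-proper learners achieve $2$. A lower bound of $2$ appears in~\cite{CDSSb}. For proper learning of the log-concave family, the threshold lies strictly between these two values.

\subsection{Overview of our Techniques}

A sample does not reveal the behavior of $f$ at very fine scales. Taking the worst such behavior leads to a game between the hypothesis $h$ and a competitor $g$, with an explicit payoff $\Psi$. This game defines $\alpha^*$, and our algorithm solves it approximately.

Both strategy sets are non-convex, so we work in a ball of radius $\eta$ around a current hypothesis. One mesh of $O(\eta^{-1/2})$ cells describes all log-concave densities in this ball to a small fraction of $\eta$. As in~\cite{DKS}, we optimize over piecewise exponential functions by a path computation. Inside the ball few edges are possible, and a best response $g$ costs only $\tO(\eps^{-2})$ time.

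For the other player, we enumerate a constant number of shapes for the tails of $h$. What remains is essentially convex in $\log h$, and $O(\log(1/\eps))$ best responses suffice to solve it. We then re-center the ball and repeat until its radius stops shrinking.

\subsection{Organization}

Section~\ref{sec:prelim} defines the game. Section~\ref{sec:alg} proves Theorem~\ref{main}(a), with one case on $\Z$ deferred to Appendix~\ref{app:Z}. Section~\ref{sec:star} proves part (b) and the bounds on $\alpha^*$. Section~\ref{sec:disc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Arithmetic, comparisons, $\lfloor\cdot\rfloor$, $\exp$ and $\log$ have unit cost. On $\Z$, integrals are sums and $|I|$ is cardinality. We write $\|v\|$ for the $L_1$ norm, $\|v\|_I=\int_I|v|$, $v(I)=\int_Iv$, $v(\ge x)=v([x,\infty))$, and $M_v=\sup v$. For $[T]=\{1,\dots,T\}$, the set $\LC([T])$ consists of the members of $\LC(\Z)$ supported in $[T]$.

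\begin{lemma}\label{facts}
Let $g,h\in\LC(D)$ and $c>0$.
\begin{itemize}
\item[(i)] If $x_0$ is a mode of $g$, then $g(x)\le M_g\exp(1-M_g|x-x_0|/4)$.
\item[(ii)] The functions $g(\ge x)$ and $g(\le x)$ are log-concave, as is the sequence of masses of consecutive bins of equal width.
\item[(iii)] If $\int\min(g,h)\ge c$, then $M_h=\Theta_c(M_g)$.
\item[(iv)] For integrable $G\ge0$, the set $\{h\in\LC(\R):\int\min(G,h)\ge c\}$ is totally bounded in $L_1$.
\end{itemize}
\end{lemma}

These facts are standard. For (i), unimodality gives $g\le M_g/e$ at some distance at most $4/M_g$ from $x_0$, and concavity does the rest. Part (ii) holds because convolution preserves log-concavity. Part (iii) follows from (i). In (iv), part (i) confines $\log M_h$ and the mode to bounded sets, and each $h$ is unimodal.

Let $\|v\|_\Ak$ be the supremum of $\sum_i|v(I_i)|$ over $k$ disjoint intervals. On $[T]$, dynamic programming computes it in time $O(kT)$. We use two known results.

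\begin{lemma}\label{ak}
Let $k\ge C\eps^{-1/2}$ for a large constant $C$.
\begin{itemize}
\item[(i)] All $g,h\in\LC(D)$ satisfy $\|g-h\|\le\|g-h\|_\Ak+\eps$.
\item[(ii)] The empirical distribution $\hat f$ of $O((k+\log(1/\delta))/\eps^2)$ samples from $f$ satisfies $\|\hat f-f\|_\Ak\le\eps$ with probability $1-\delta$.
\end{itemize}
\end{lemma}

Part (i) holds because each log-concave density is $\eps$-close to a piecewise linear one with $O(\eps^{-1/2})$ pieces \cite[Theorem 12]{DKS}. Part (ii) is the VC inequality combined with McDiarmid's inequality~\cite{DL}.

\paragraph{The game.}
For $a\in[2,3]$, define
\[
\psi(p,h,g)=\min(p,g)\bigl(a-\min(1,h/g)\bigr),\qquad \Psi_p(h,g)=\int\psi(p,h,g)-(a-1),
\]
with $\psi=0$ where $g=0$. The function $\psi$ is $3$-Lipschitz in $p$ and in $g$, and concave in $p$. In $h$ it is convex, non-increasing and $1$-Lipschitz. For densities,
\[
\Psi_p(h,g)=\Phi_p(h,g)-(a-1)d(p,g),\quad\text{where}\quad\Phi_p(h,g)=\int(g-h)_+\min(1,p/g).
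\]
Since $\min(p,h)\ge\min(p,g)\min(1,h/g)$ and $(g-h)_+\le(p-h)_++(g-p)_+$, we have
\begin{gather}
d(p,h)-a\,d(p,g)\ \le\ \Psi_p(h,g)\ \le\ d(g,h)-(a-1)d(p,g),\label{sandwich}\\
\Phi_p(h,g)\ \le\ d(p,h)+d(p,g)-\int(g-p)_+^2/g.\label{three}
\end{gather}

\begin{definition}\label{def:star}
Call $a\in[2,3]$ \emph{feasible} if $\inf_{h\in\LC(\R)}\sup_{g\in\LC(\R)}\Psi_p(h,g)\le0$ for every density $p$ on $\R$. Let $\alpha^*$ be the infimum of the feasible values.
\end{definition}

By \eqref{three}, the value $3$ is feasible. By monotonicity, so is every $a\in(\alpha^*,3]$.

A pmf $g\in\LC([T])$ can be spread over $T$ equal bins to give a step function $\bar g$. By unimodality, there is a log-concave density $\tilde g$ with $\|\bar g-\tilde g\|=O(M_g)$: interpolate log-linearly and normalize. (The bound is trivial unless $M_g$ is small.)

\begin{lemma}\label{cert}
Let $a$ be feasible and let $q$ be a pmf on $\Z$. There is $h\in\LC([T])$ with $\Psi_q(h,g)\le O(M_g)$ for all $g\in\LC([T])$.
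\end{lemma}
\begin{proof}
Take $h_1\in\LC(\R)$ with $\Psi_{\bar q}(h_1,\cdot)\le1/T$. As $M_g\ge1/T$, comparison with $\tilde g$ gives $\Psi_{\bar q}(h_1,\bar g)\le O(M_g)$. Binning $h_1$ does not increase this payoff, by convexity. Neither does restricting to $[T]$ and normalizing. If the restriction is zero, any $h$ works.
\end{proof}

\section{Proof of Theorem~\ref{main}(a): The Algorithm and its Analysis}\label{sec:alg}

Fix a feasible $a$ with $2<a<\alpha$, and use it in $\Psi$. We choose a large constant $R$, then a constant $\gamma\ll1/R$, and assume that $\eps$ is small in terms of both. Constants in $O(\cdot)$ may depend on $a$ and $\alpha$, but not on $R$ or $\gamma$. Those in $O_\gamma(\cdot)$ and $\tO(\cdot)$ may depend on all of these, and $\tO$ also hides powers of $\log(1/\eps)$. We set $N=\eps^{-1/2}$, let $k$ be a large constant (depending on $\gamma$) times $N$, and let $T=\lceil C\eps^{-1}\log(1/\eps)\rceil$.

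\subsection{Approximating the Log-concave Densities in a Small Ball}

Let $r\in\LC(D)$ have median $x_0$. While $r(\ge x_j)>0$, let $x_{j+1}$ be the least point with $r(\ge x_{j+1})\le r(\ge x_j)/2$. The intervals $[x_j,x_{j+1})$ are the \emph{right blocks} of $r$. The \emph{left blocks} divide $\{x<x_0\}$ in the mirrored way.

The $j$th block on either side has mass at most $2^{-j}$. By Lemma~\ref{facts}(ii), block sizes do not increase outward. A block $B$ with endpoints $s\le t$ has $r(\le s),r(\ge t)\ge r(B)/2$. A right block also has $r(>t)\le r(B)$.

\begin{lemma}\label{block}
Let $B$ be a block with endpoints $s\le t$. Let $g$ be a log-concave function with $\rho:=\|g-r\|/r(B)\le1/10$.
\begin{itemize}
\item[(i)] On $B$, the function $\log g$ is $O(1/|B|)$-Lipschitz and $g=\Theta(r(B)/|B|)$.
\item[(ii)] The sup norm and the total variation of $\log(g/r)$ on $B$ are $O(\sqrt\rho)$.
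\item[(iii)] If $r(>t)\le r(B)$, then for $x\ge s$,
\[
g(\ge x+|B|)\le\tfrac23\,g(\ge x)\quad\text{and}\quad g(x)=O\bigl(r(B)/|B|\bigr)\,(2/3)^{(x-s)/|B|}.
\]
The mirrored statement also holds.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Assume $s<t$. We have $g(\le s),g(\ge t)\ge g(B)/3>0$. Concavity gives $g(x-(t-s))\le g(x)g(s)/g(t)$ for $x\le t$. Integrating and using $g(\le t)\le4g(\le s)$ yields $g(t)\le4g(s)$. Hence $g\ge g(t)/4$ on $B$.

Suppose $\log g$ has slope $-\theta<0$ just left of $t$. On $\R$ we have $g(\ge t)\le g(t)/\theta$, so $\theta\le12/|B|$. On $\Z$ we have $g(\ge t)\le g(t)(1+1/\theta)$ and $g(B)\ge g(t)\max(e^\theta,|B|/4)$. These give first $\theta\le2$ and then $\theta\le36/|B|$. The endpoint $s$ is symmetric, and concavity bounds the slopes in between.

(ii) Rescale $[s,t]$ to $[0,1]$, interpolating $u=\log(g/r)$ linearly if $D=\Z$. (A singleton block is trivial.) By (i), $\int|u|=O(\rho)$ and $u'$ has total variation $O(1)$. For a subinterval $J$, choose points in its first and last thirds where $|u|\le3\int_J|u|/|J|$. Comparing $u'$ with the slope of their chord gives
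\[
\int_J|u'|\le\frac{18}{|J|}\int_J|u|+|J|\Var_J(u').
\]
Summing over a partition with $|J|=\Theta(\sqrt\rho)$ gives $\int|u'|=O(\sqrt\rho)$. Finally, $\sup|u|\le\int|u|+\int|u'|$.

(iii) The first bound holds at $x=s$, since $g(>t)\le1.1r(B)$ and $g(B)\ge0.9r(B)$. It extends to $x\ge s$ by Lemma~\ref{facts}(ii). For $x>t$, part (i) and concavity give $g=\Omega(g(x))$ on $(x-|B|,x]$. The second bound follows.
\end{proof}

Now let $r\in\LC([T])$ and $\eps/\gamma\le\eta\le\gamma^3$, and put
\[
\cB=\{g\in\LC([T]):\|g-r\|\le\eta\}.
\]
We \emph{keep} a right block $[x_j,x_{j+1})$ if $r(\ge x_j)\ge\eta/\gamma^2$, and likewise on the left. There are $\Lambda=O(\log(1/\eta))$ kept blocks, each of mass at least $\eta/(2\gamma^2)$. Their union is the \emph{bulk}. Each of the two remaining \emph{tails} has mass at most $2\eta/\gamma^2$ under every $g\in\cB$.

Split each kept block $B$ as evenly as possible into $\min(k_B,|B|)$ intervals, called \emph{cells}, where
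\[
k_B=\bigl\lceil r(B)^{1/4}/(\gamma\sqrt\eta)\bigr\rceil\ge1/\gamma.
\]
This gives $O_\gamma(\eta^{-1/2})$ cells. (A similar geometric allocation of pieces is used for a single density in~\cite{DKS}.) The first and last points of a cell are \emph{nodes}. Let $\kappa$ equal $r$ on the bulk and $1$ on the tails.

\begin{proposition}\label{mesh}
In time $\tO(T)$ we can construct $O_\gamma(1)$ further cells in the tails, and $O_\gamma(1)$ functions called \emph{templates}, such that the following hold for every $g\in\cB$.
\begin{itemize}
\item[(i)] There is $g^\flat\ge0$, proportional to $\kappa$ on each cell and zero off the cells, with $\|g-g^\flat\|=O(\gamma\eta)$.
\item[(ii)] There is a template $w$ whose support $U$ is an interval made of cells and containing the bulk, with the following property. Let $\phi_g$ interpolate $\log g$ linearly between the nodes in $U$, and be $-\infty$ off $U$. Then
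\[
\|g-e^{\phi_g}\|=O(\gamma\eta),\qquad\max_U|\phi_g-\log w|=O(\gamma),\qquad\sum_Uw\,|\phi_g-\log w|\le2\eta.
\]
\end{itemize}
\end{proposition}
\begin{proof}
\emph{The bulk.} By Lemma~\ref{block}, $|\log(g/r)|=O(\gamma)$ here. A non-singleton cell of $B$ has size $O(|B|/k_B)$ and mass $O(r(B)/k_B)$. Making $g/r$ constant on each cell of $B$ therefore costs
\[
O(r(B)/k_B)\sqrt{\eta/r(B)}=O(\gamma\eta\,r(B)^{1/4}).
\]
The error $\log g-\phi_g$ on a cell is at most its size times the change of slope inside it. So this error is $O(1/k_B)$ pointwise, and it costs $O(r(B)/k_B^2)=O(\gamma^2\eta\,r(B)^{1/2})$ on $B$. Both costs sum to $O(\gamma\eta)$ over the blocks.

\emph{A tail}, say the right one. Let $B$ be the adjacent kept block, $t$ its last point, and $L=|B|$. Let $K_1\ll K_2\ll K_3$ be large constants depending on $\gamma$. Lemma~\ref{block}(iii) applies, so all but $\gamma\eta$ of the tail mass of $g$ lies on the first $K_1L$ points of the tail. Cut these points (within $[T]$) into cells of size $\max(1,\lfloor L/K_3\rfloor)$.

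On the tail, $g\le K_2\eta/L$. If $r(B)\le4\eta/\gamma^2$, this follows from Lemma~\ref{block}(iii). Otherwise $r(t)\ge r(B)/4$, so $L=O(1)$ and it follows from the bound on the tail mass.

Discard the points where $g<\gamma\eta/(K_1L)$. What remains is an interval adjoining $B$, on which $\log g$ has range $O_\gamma(1)$. If the cells are not singletons, also discard its last $\lfloor\gamma L/K_2\rfloor$ points, and then any incomplete cell. By concavity, the slopes of $\log g$ on the rest lie between $-O(\log(K_1K_2/\gamma)K_2/(\gamma L))$ and $O(1/L)$. In both cases the discarded mass is $O(\gamma\eta)$, and $\log g$ varies by at most $\gamma^3$ on each remaining cell. These cells and the bulk form $U$.

A template has interval support, equals $r$ on the bulk, and vanishes off the cells. On each tail cell it is $0$ or a constant $(\eta/L)e^{i\gamma^3}$, with $i$ an integer and $|i|=O_\gamma(1)$. Some template with support $U$ is within a factor $e^{O(\gamma^3)}$ of $g$ on the tail cells of $U$. Such a factor costs $O(\gamma^3\cdot\eta/\gamma^2)=O(\gamma\eta)$. On the bulk, $\sum r|\phi_g-\log r|\le(1+O(\gamma))\|e^{\phi_g}-r\|\le(1+O(\gamma))\eta$. All the claims follow.
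\end{proof}

\subsection{Main Algorithm}

We first compute the competitor's best response.

\begin{lemma}\label{dp}
Let $c_x:\R_+\to\R$, for $x\in[T]$, be $3$-Lipschitz functions that can be evaluated in constant time. In time $\tO(\eps^{-2})$ we can find $g'\in\LC([T])$ with
\[
\sum_xc_x(g'(x))\ge\sup_{g\in\cB}\sum_xc_x(g(x))-O(\gamma\eta).
\]
\end{lemma}
\begin{proof}
Assume $c_x(0)=0$ by subtracting constants.

\emph{The graph.} A vertex is a node together with a value. At a tail node we allow the positive template values. At a node $x$ of a kept block $B$ we allow the values $r(x)e^{i\rho_B}$, where
\[
\rho_B=\gamma\eta/(\Lambda r(B)),\qquad i\in\Z,\qquad |i\rho_B|=O\bigl(\sqrt{\eta/r(B)}\bigr).
\]
Each node has $\tO(N)$ values, so there are $\tO(N^2)$ vertices.

Two vertices at nodes $x<x'$ determine an exponential function $e$ on the \emph{span} $[x,x']$. We make it an \emph{edge} if $\|e-r\|_{[x,x']}\le2\eta$ and $e=\Theta(r(B)/|B|)$ on its intersection with each kept block $B$, for suitable fixed constants. The set $\{r\ge e\}$ is an interval, so binary search and prefix sums test this in time $O(\log T)$. All edges are thus listed in time $\tO(N^4)$. A path with non-increasing log-slopes represents a log-concave function.

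Given $g\in\cB$, round it down to allowed values at the nodes in $U$. Let $\phi$ be the least concave majorant on $U$ of the logarithms of these values. Then $\phi_g-\phi$ lies in $[0,\rho_B]$ on $B$ and in $[0,\gamma^3]$ on the tails. Hence $\|e^\phi-g\|=O(\gamma\eta)$, and $e^\phi$ is represented by a path.

\emph{Counting edges.} Fix a span with an endpoint $x$ in a kept block $B$. Suppose it contains $\ell$ points and $m$ nodes of $B$. Two edges on this span are within $4\eta$ in $L_1$. Their log-ratio is therefore a linear function with $L_1$ norm $O(\eta|B|/r(B))$ on those $\ell$ points. Its value at $x$ is then $O(\eta|B|/(\ell\,r(B)))=\tO(\rho_B|B|/\ell)$. So only $\tO(\nu)$ values occur at $x$, where $\nu=\min(N,|B|/\ell)$. Since $m=O(1+\ell k_B/|B|)$, we have $\nu=\tO(N/m)$.

For each $m$, there are $\tO(N)$ spans with $m$ nodes that lie within one block. Each carries $\tO(\nu^2)=\tO(N^2/m^2)$ edges, of total length $\tO(\nu^2\ell)=\tO(TN/m)$. For all other spans, the number $m$ at an endpoint is its rank from the end of its block. A harmonic sum over each endpoint shows that these spans carry $\tO(N^2)$ edges in all. Altogether there are $\tO(N^3)$ edges, of total length $\tO(N^2T)=\tO(N^4)$. We can thus compute each weight $\sum_{y\in(x,x']}c_y(e(y))$ term by term. The first vertex of a path contributes its own term.

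\emph{The mass constraint.} The mass of a path minus $1$ is a sum of increments: its first value minus $r(\le x_{\rm first})$, then $(e-r)((x,x'])$ for each edge, then $-r(>x_{\rm last})$. Round each increment to a multiple of $\gamma\eta/N'$, where $N'$ is the number of nodes. For the path $e^\phi$ above, all partial sums lie in $[-3\eta,3\eta]$ and the total is $O(\gamma\eta)$.

We find the heaviest path with these two properties and non-increasing log-slopes. A state is an edge together with one of the $\tO(N)$ partial sums. At each vertex we sort the incident edges by slope and use running maxima, so the total time is $\tO(N^4)$. The resulting function has mass $1+O(\gamma\eta)$, and we normalize it.
\end{proof}

Next we solve the game. The bound on the number of rounds follows the argument for totally corrective boosting~\cite{WLR}. We also use the ellipsoid method \cite[Theorem 2.4]{Bub} in the following form. Suppose a convex body in $[-1,1]^m$ contains a ball of radius $\varrho$, and a convex function on it is bounded in absolute value by $F\ge1$. Then a $\xi$-approximate minimizer is found in $O(m^2\log(mF/(\varrho\xi)))$ steps. Each step uses $O(m^2)$ operations and one separation or subgradient query.

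\begin{lemma}\label{game}
Let $q$ be a given pmf. Suppose some $h^*\in\cB$ has $\Psi_q(h^*,g)\le O(\gamma\eta)$ for all $g\in\LC([T])$. Then in time $\tO(\eps^{-2})$ we can find $h\in\LC([T])$ with $\Psi_q(h,g)\le O(\gamma\eta)$ for all $g\in\cB$.
\end{lemma}
\begin{proof}
We try each template $w$, with support $U$. For $\phi$ linear between the nodes in $U$, put $z=\phi-\log w$ and $y=w(1+z)$, with $y=0$ off $U$. The variables are the $O_\gamma(N)$ values of $z$ at the nodes. For a large constant $C$, let $P_1$ be the convex set given by
\[
\phi\text{ concave},\qquad\max|z|\le C\gamma,\qquad\|wz\|\le3\eta,\qquad\Bigl|\sum y-1\Bigr|\le C\gamma\eta.
\]
On $P_1$ we have $\|e^\phi-y\|\le\sum wz^2=O(\gamma\eta)$. So the normalization of $e^\phi$ is a log-concave pmf within $O(\gamma\eta)$ of $y$.

Define $\chi$ by $\chi(0)=\chi'(0)=0$ and $\chi''(t)=1/(|t|+1/T)$. Put $v=wz/\eta$ and $Q=\sum_x\chi(v_x)$. On $P_1$ we have $0\le Q\le3\log(1+3T)$. By Cauchy--Schwarz, the second derivative of $Q$ in a direction $b$ of $v$ is
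\begin{equation}\label{strong}
\sum_x\frac{b_x^2}{|v_x|+1/T}\ge\frac{\|b\|^2}4.
\end{equation}

In round $i$, minimize $Q$ over $P_i$ to within $\gamma^2/100$, obtaining $\phi_i$, $y_i$ and the value $Q_i$. Apply Lemma~\ref{dp} to $\Psi_q(y_i,\cdot)$, obtaining $g_i$. If $\Psi_q(y_i,g_i)\le(C+1)\gamma\eta$, return the normalization of $e^{\phi_i}$. This answer is correct for any template. Otherwise continue with the convex set
\[
P_{i+1}=P_i\cap\{\Psi_q(y,g_i)\le C\gamma\eta\}.
\]

Consider the template of $h^*$. Subtract $T^{-5}x^2$ from $\phi_{h^*}$ at each node $x$, and then perturb each node value by at most $T^{-6}$. The result is concave and differs from $\phi_{h^*}$ by $O(T^{-3})\le\gamma\eta$. By Proposition~\ref{mesh}(ii) and the hypothesis, it lies in every $P_i$. So every $P_i$ contains a ball of radius $T^{-6}$.

Since $\Psi_q$ is $1$-Lipschitz in $h$, we have $\|y_{i+1}-y_i\|\ge\gamma\eta$. The midpoint of the two solutions lies in $P_i$, so \eqref{strong} gives
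\[
Q_i-\gamma^2/100\le(Q_i+Q_{i+1})/2-\gamma^2/32.
\]
Hence $Q_{i+1}\ge Q_i+\gamma^2/25$, and there are $O(\gamma^{-2}\log T)$ rounds. A separation or subgradient query costs $\tO(T)$, so a round costs $\tO(N^2(N^2+T))=\tO(\eps^{-2})$. We abandon any template that exceeds these bounds.
\end{proof}

Now let $f,\hat f$ be pmfs on $\{0,\dots,T\}$ with $\|f-\hat f\|_\Ak\le\eps$, where this norm uses intervals in $[T]$. For $r\in\LC([T])$ define
\[
\Delta=\Delta(r)=\|\hat f-r\|_\Ak+\eps/\gamma,\qquad\eta=R\Delta.
\]
Lemma~\ref{ak}(i) gives
\begin{equation}\label{far}
\|g-r\|\le\|f-g\|+O(\Delta)\qquad\text{for all }g\in\LC([T]).
\end{equation}

\begin{proposition}\label{step}
Suppose $\eta\le\gamma^3$ and $M_r=O(\gamma\eta)$. From $\hat f$ and $r$ we can compute, in time $\tO(\eps^{-2})$, a pmf $h\in\LC([T])$ with $\Psi_f(h,g)\le O(\gamma\eta)$ for all $g\in\LC([T])$.
\end{proposition}
\begin{proof}
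Build the cells, of which there are at most $k$. Let $q=\hat f(J)\kappa/\kappa(J)$ on each cell $J$, and put the remaining mass at $0$. Replacing $r$ by $r^\flat$ shows that
\[
d(q,r)\le\sum_J|\hat f(J)-r(J)|+O(\gamma\eta)=O(\Delta).
\]
For $g,h\in\cB$, the ratio $h^\flat/g^\flat$ is constant on each cell. Also $\sum_{x\in J}\min(f,g^\flat)\le\min(f(J),g^\flat(J))$, with equality for $q$ in place of $f$. As $\sum_J|f(J)-q(J)|\le\eps\le\gamma\eta$, we get
\begin{equation}\label{smooth}
\Psi_f(h,g)\le\Psi_q(h,g)+O(\gamma\eta)\qquad(g,h\in\cB).
\end{equation}

Call $h\in\LC([T])$ a \emph{local solution} if $\Psi_q(h,g)\le O(\gamma\eta)$ for all $g\in\cB$. Taking $g=r$ in \eqref{sandwich} shows that a local solution has $\|h-r\|=O(\Delta)$. It thus lies in $\cB$, since $R$ is large.

Now let $g\in\LC([T])$ have $\rho=\|g-r\|>R\Delta$. Then $\|g-h\|\le\rho+O(\Delta)$. Both $\|q-g\|$ and, by \eqref{far}, $\|f-g\|$ are at least $\rho-O(\Delta)$. Since $a>2$ and $R$ is large, \eqref{sandwich} gives $\Psi_q(h,g)\le0$ and $\Psi_f(h,g)\le0$. With \eqref{smooth}, a local solution therefore has both payoffs at most $O(\gamma\eta)$ against all of $\LC([T])$.

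A local solution exists by Lemma~\ref{cert}, because $M_g=O(M_r)$ on $\cB$. This is the only use of the hypothesis on $M_r$. Lemma~\ref{game} now applies and finds a local solution.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

\begin{center}\fbox{\parbox{0.93\linewidth}{
\textbf{Algorithm} \texttt{Learn}
\begin{enumerate}
\item Estimate the location and scale, and count the samples in $T$ bins.
\item Compute a hypothesis $h_0$ of constant accuracy $\eps_0$ by exhaustive search. Let $r$ be its binned version. If $\Delta(r)>C\sqrt{\eps_0}$, return $h_0$.
\item Compute $h$ from $r$ by Proposition~\ref{step}. If $\Delta(h)\le\Delta(r)/2$, set $r=h$ and repeat this step.
\item Return $h$, interpolated back to $D$.
\end{enumerate}}}\end{center}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Condition on $\|\hat f-f\|_\Ak\le\eps$. Take $g^*\in\LC(D)$ with $\tau=d(f,g^*)\le\opt+\eps$. It suffices to achieve error $\alpha\tau+O_\gamma(\eps)$. We may assume $\tau\le1/\alpha$, since otherwise every output is correct. If a step fails or exceeds its time bound, we return a fixed log-concave density.

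\emph{Step 1.} Let $\beta=1/2-1/\alpha>0$. Find the empirical quantiles at multiples of $\beta/10$ by linear-time selection. Let $I$ be a shortest closed interval between two of them with $\hat f(I)\ge1/2$. Then $g^*(I)\ge\beta/2$. Conversely, some interval of size $O(1/M_{g^*})$ has $g^*$-mass at least $1-\beta/10$, and it contains a candidate for $I$. Thus $|I|=\Theta(1/M_{g^*})$, and $I$ lies within $O(|I|)$ of the mode of $g^*$.

Place $T$ bins centered at $I$, of width $\eps|I|$, rounded up if $D=\Z$. They carry all but $\eps$ of the mass of $g^*$. We restrict $g^*$ to them and normalize. Map the bins to $[T]$ and all other points to $0$, and use the same letters for the binned distributions.

If $D=\Z$ and the width is $1$, we are in the \emph{coarse case}. Otherwise the binned $g^*$ has maximum $O(\eps)$. We claim that it then suffices to find $h\in\LC([T])$ with
\begin{equation}\label{goal}
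\Psi_f(h,g^*)\le\tfrac12(\alpha-a)\tau+O_\gamma(\eps).
\end{equation}
Indeed, \eqref{goal} implies $\sum\min(g^*,h)\ge1-a\,d(f,g^*)-\Psi_f(h,g^*)=\Omega(1)$, so $M_h=O(\eps)$. Thus $\tilde h$ and the original $g^*$ are within $O(\eps)$ of their step functions. By concavity of $\psi$ in $p$, their payoff on $D$ exceeds the binned payoff by at most $O(\eps)$. Now \eqref{sandwich} gives $d(f,\tilde h)\le\alpha\tau+O_\gamma(\eps)$.

\emph{Step 2.} Repeat Step 1 with a constant $\eps_0$, small in terms of $\gamma$, in place of $\eps$. The number of bins is now constant, so the binned $\hat f$ is $O(\eps)$-close to $f$ in $L_1$. Minimize $\max_g[\Psi_{\hat f}(h,g)-CM_g]$ with $h$ and $g$ ranging over a finite $\eps_0$-net of log-concave pmfs. If this binning is coarse, minimize $d(\hat f,h)$ instead. By Lemma~\ref{cert} and the argument above, we obtain $h_0\in\LC(D)$ with $d(f,h_0)\le a\tau+O(\eps_0)$.

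If $\tau\ge\sqrt{\eps_0}$, then $h_0$ is a correct output. If $\tau<\sqrt{\eps_0}$, then binning $h_0$, restricting to $[T]$ and normalizing gives $r$ with $\Delta(r)\le C\sqrt{\eps_0}$. (We also return $h_0$ if this restriction is zero.) So Step 2 returns only correct outputs, and Step 3 starts with $R\Delta(r)\le\gamma^3$.

\emph{Step 3.} The coarse case needs a modified step, given in Appendix~\ref{app:Z}. Otherwise, \eqref{far} gives $d(r,g^*)\le3/4$, so $M_r=O(\eps)$ and Proposition~\ref{step} applies. By \eqref{sandwich},
\[
\Delta(h)\le O(\|f-h\|+\eps/\gamma)\le O(\tau+\gamma R\Delta(r)+\eps/\gamma).
\]
The loop stops after $O(\log(1/\eps))$ iterations. At that point $\Delta(h)>\Delta(r)/2$, which forces $\Delta(r)=O(\tau+\eps/\gamma)$. Hence $\Psi_f(h,g^*)\le O(\gamma R\tau+R\eps)$, and \eqref{goal} holds.

The total time is $O(n)+\tO(\eps^{-2})=O(n)$.
\end{proof}

\section{Proof of Theorem~\ref{main}(b) and the Bounds on $\alpha^*$}\label{sec:star}

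\subsection{No Learner Beats $\alpha^*$}

As in \cite{CDSSb,BKM}, we hide a perturbation at a scale that the sample cannot see. Since $\alpha^*>2$ by Proposition~\ref{low} below, part (b) follows from the next statement.

\begin{proposition}
If an $a$-agnostic proper learner exists on $\R$ or $\Z$, with $a\in[2,3]$, then $a$ is feasible.
\end{proposition}
\begin{proof}
First let $D=\R$. Fix a density $p$ and $\xi\in(0,1/2)$. If $d(p,g)>1/2$, then $\Phi_p(h,g)\le1-d(p,g)$ gives $\Psi_p(h,g)\le0$ for every $h$. The other $g\in\LC(\R)$ have a finite $\xi$-net $\mathcal N$, by Lemma~\ref{facts}(iv). Run the learner with $\eps=\xi$ and $\delta=1/(2|\mathcal N|+3)$, and let $n$ be its sample size.

Fix $g\in\mathcal N$. For independent uniform $U_j\in[0,1]$, set $F_m(x)=\zeta(x,U_{\lfloor mx\rfloor})$, where
\[
\zeta(x,u)=g(x)\mathbf 1\{ug(x)\le p(x)\}+\xi^{-1}(p(x)-g(x))_+\mathbf 1\{u\le\xi\}.
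\]
Then $\mathbb EF_m=p$ and $F_m\le G:=g+p/\xi$. The quantities $\int F_m$ and $\int\min(F_m,h)$ have variance at most $\sum_jG([j/m,(j+1)/m])^2$, which tends to $0$. By Lemma~\ref{facts}(iv), the concentration is uniform over $h\in\LC(\R)$. Moreover,
\[
\mathbb E\int\min(F_m,h)\le\int\min(p,g)\min(1,h/g)+\xi,\qquad\mathbb E\int\min(F_m,g)\ge\int\min(p,g).
\]
Let $f_m$ be $F_m$ normalized. With probability $1-o(1)$, every $h\in\LC(\R)$ satisfies
\[
\Psi_p(h,g)\le d(f_m,h)-a\,d(f_m,g)+2\xi.
\]

If $x_1,\dots,x_n$ lie in distinct bins, then $\mathbb E\prod_iF_m(x_i)=\prod_ip(x_i)$. So the law of $n$ samples from the random $f_m$ tends to $p^{\otimes n}$ in total variation. On samples from $p$, the output $h$ therefore has $\Psi_p(h,g)\le4\xi$ except with probability $\delta+o(1)$. A union bound over $\mathcal N$ gives one $h$ with $\sup_g\Psi_p(h,g)\le7\xi$.

For $D=\Z$, give the learner the values $\lfloor mX_i\rfloor$, and replace its output $h$ by $\tilde h$ on bins of width $1/m$. Binning does not increase $d(f_m,g)$, and it moves $f_m$ by $o(1)$ in expected $L_1$ distance. If $M_h\le m^{-1/2}$, then $\|\bar h-\tilde h\|=o(1)$. If not, then $\int\min(G,\bar h)=o(1)$ by Lemma~\ref{facts}(i). In both cases the conversion adds $o(1)$ to the error, and the same argument applies.
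\end{proof}

\subsection{The Threshold Exceeds 2}

\begin{proposition}\label{low}
$\alpha^*\ge17/8$.
\end{proposition}
\begin{proof}
Let $b(x)=\exp(-(|x|-1)_+^2)$. Let $v$ be smooth, supported in $[-2,2]$, and equal to $x$ on $[-1,1]$. We can make $A=\|v\|$ arbitrarily close to $1$. Let $\beta_1,\dots,\beta_4\ge0$ be smooth, each of integral $A$, with disjoint supports in $[2,3]$. For $t\to0$ put
\[
p=b+t|v|,\qquad g_{\pm,i}=b+t(\pm v+\beta_i).
\]
These functions have equal mass, so by homogeneity we need not normalize them. Each $g=g_{\pm,i}$ is log-concave, since it is $C^1$, linear on $[-1,1]$, and has $(\log g)''=-2+O(t)$ elsewhere. Also $\int(g-p)_+=tA$ and $p/g\ge1-O(t)$.

If $a$ is feasible, there is thus a log-concave $h$ of the same mass with $\int(g-h)_+\le(a-1)tA+O(t^2)$ for all eight $g$. In particular $\|h-b\|=O(t)$.

Define $\theta_{\pm,i}$ as follows. On $[-1,1]$ it is the indicator of $\pm x\ge1/2$. On the support of $\beta_j$ it is $\mathbf 1\{j=i\}$. Elsewhere it is $1/4$. The average of these eight functions is $1/4+\omega$, where $\omega$ is $-1/4$ on $|x|<1/2$, is $1/4$ on $1/2\le|x|\le1$, and is $0$ elsewhere. Averaging the inequalities $\int(g-h)_+\ge\int\theta(g-b)-\int\theta(h-b)$ gives
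\[
(a-1)tA+O(t^2)\ge t(3/8+A)-tA/4-\int\omega h.
\]

Let $e$ be the exponential function that agrees with $h$ at $\pm1/2$, and let $s=\|e-1\|_{[-1,1]}$. By Lemma~\ref{block}(ii), $s\to0$. Concavity gives $h\ge e$ between these two points and $h\le e$ outside them. As $\omega$ is orthogonal to linear functions,
\[
\int\omega h=\int\omega e-\tfrac14\|h-e\|_{[-1,1]}\le O(s^2)-\tfrac14(s-O(t))_+\le O(t^2).
\]
Hence $a-1\ge3/4+3/(8A)$. Let $A\to1$.
\end{proof}

\subsection{The Threshold Is Below 3}

The next lemma, proved in Appendix~\ref{app:glue}, joins the center of one log-concave function to the tail of another.

\begin{lemma}[Gluing]\label{glue}
Let $B$ be a right block of $r$ with left endpoint $s$, and with $|B|\ge3$ if $D=\Z$. Let $u,v$ be log-concave functions, where $v$ obeys the pointwise bounds on $g$ in Lemma~\ref{block}(i) and (iii). Suppose $\|u-v\|_B/r(B)$ is below a small constant. Then there is a log-concave $w$ that equals $u$ to the left of $s$ and has $\|w-v\|_{[s,\infty)}=O(\|u-v\|_B)$. On $[s,\infty)$, it vanishes wherever $v$ does.
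\end{lemma}

We can glue at a left block and a right block simultaneously.

\begin{proposition}
$\alpha^*<3$.
\end{proposition}
\begin{proof}
Suppose not. For each $n$ there is then a density $p$ for which $a=3-1/n$ fails. So every $h\in\LC(\R)$ has a \emph{reply} $g\in\LC(\R)$ with $\Phi_p(h,g)>(2-1/n)d(p,g)$. By \eqref{three}, $\eta=\inf_{g\in\LC(\R)}d(p,g)$ is positive. All objects below are sequences in $n$, and we pass to subsequences so that the limits we use exist.

Call $h\in\LC(\R)$ \emph{good} if $d(p,h)=\eta+o(\eta)$. Put
\[
\ov(g,h)=|g-p|+|h-p|-|g-h|.
\]
This equals $2\min(|g-p|,|h-p|)$ where $g$ and $h$ lie on the same side of $p$, and $0$ elsewhere. By \eqref{three} and $\Phi_p(h,g)\le d(g,h)$, a reply $g$ to a good $h$ is good and satisfies
\begin{equation}\label{reply}
\int(g-p)_+^2/g=o(\eta),\qquad\int\ov(g,h)=o(\eta).
\end{equation}
The first integral is at least $\eta^2$, so $\eta\to0$.

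Fix a good $r$. Let $E_j$ be the union of its blocks of mass at most $2^j\eta$. For $\|v\|=O(\eta)$ define
\[
\Out v=\lim_{j\to\infty}\lim_{n\to\infty}\frac1\eta\int_{E_j}v,\qquad\In v=\lim_{j\to\infty}\lim_{n\to\infty}\frac1\eta\int_{\R\setminus E_j}v,
\]
where we include in $E_j$ all points outside the support of $r$. By \eqref{reply} and Cauchy--Schwarz, every reply $g$ to a good density has $\Out(g-p)_+=0$, and hence $\In(g-p)_+=1$.

Let $u,v$ be log-concave and within $O(\eta)$ of $r$. Choose $j_n\to\infty$ so slowly that $\eta^{-1}\int|u-v|$, taken over $E_{j_n}$ or over $E_{j_n-1}$, tends to $\Out|u-v|$. Gluing at the two blocks of $E_{j_n}\setminus E_{j_n-1}$ costs $o(\eta)$. It gives a log-concave function $[u,v]$ with
\[
\In\bigl|[u,v]-u\bigr|=\Out\bigl|[u,v]-v\bigr|=0.
\]

\emph{Step 1: there are replies $g_1,\dots,g_4$ with $\In\ov(g_i,g_l)=0$ for $i\ne l$.}
Let $g_1$ reply to $r$, and let $g_2$ reply to $g_1$. Given $g_1,\dots,g_m$, let $\bar g$ and $u$ be their arithmetic and geometric means. The function $u$ is log-concave. By Lemma~\ref{block}(ii), $|u-\bar g|=O(2^{-j/2})\sum_i|g_i-r|$ off $E_j$. So $\In|u-\bar g|=0$.

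Choose $i$ to maximize $\Out(g_i-p)$. Then $[u,g_i]$ has mass at least $1-o(\eta)$. Make it a density $h$, either by scaling up or by cutting the excess mass from its far right end. Any cut lies in $E_j$ for a fixed $j$. Thus $\In|h-\bar g|=0$ and $\Out(h-p)_+=0$, and
\[
1\le\lim d(p,h)/\eta=\In(\bar g-p)_+\le\avg_i\In(g_i-p)_+=1.
\]
So $h$ is good, and $e:=\avg_i|g_i-p|-|\bar g-p|$ has $\In e=0$. Let $g_{m+1}$ reply to $h$. By convexity, $\avg_i\ov(g_{m+1},g_i)\le\ov(g_{m+1},\bar g)+e$. With \eqref{reply}, this completes the step.

\emph{Step 2: $p$ is nearly the maximum of two log-concave functions.}
Let $g_-$ and $g_+$ be the pointwise second smallest and second largest of $g_1,\dots,g_4$. For any $x<y<z$, some index $i$ has $g_i(x)\ge g_-(x)$, $g_i(y)\le g_+(y)$ and $g_i(z)\ge g_-(z)$, since each condition excludes at most one index. So the least log-concave majorant $c$ of $g_-$ satisfies $g_-\le c\le g_+$. Therefore $|c-p|\le\sum_{i<l}\ov(g_i,g_l)$, and $\In|c-p|=0$.

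Also $|p-\max(g_1,g_2)|\le(g_1-p)_++(g_2-p)_++\ov(g_1,g_2)$, and $\Out$ vanishes on the right side. Hence $u_1=[c,g_1]$ and $u_2=[c,g_2]$ satisfy
\[
\|p-\max(u_1,u_2)\|=o(\eta),\qquad\In|u_1-u_2|=0.
\]
Let $b=\Out(p-g_1)_+\le1$. Then $u_1$ has mass $1-b\eta+o(\eta)$, and its normalization is within $b\eta+o(\eta)$ of $p$. This forces $b=1$, so $\Out(u_2-u_1)_+=1$.

\emph{Step 3: the unused mass of $u_1$ gives a better fit.}
Say at least half of $\Out(u_2-u_1)_+$ comes from the right side. Fix a large $j$, and rescale so that the innermost right block of $E_j$ is $B=[0,1]$. Constants may now depend on $j$. We have $\int_0^\infty(u_2-u_1)_+\ge0.4\eta$, while $\|u_1-u_2\|_B/\eta$ is as small as we wish.

Let $L$ be the left tangent of $\log u_1$ at $0$. Its slope is $O(1)$, by Lemma~\ref{block}(i) for the preceding block. Gluing $u_1$ to $u_2$ at $B$ gives a function that is at most $e^L$ and is within $0.1\eta$ of $u_2$ on $[0,\infty)$. By Lemma~\ref{block}(iii), there is thus a constant $K$ with
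\begin{equation}\label{room}
\int_0^K\bigl(\min(u_2,e^L)-u_1\bigr)_+\ge0.2\eta.
\end{equation}

The function $\Gamma=L-\log u_1$ is convex and non-decreasing on $[0,\infty)$. For small $t>0$, put
\[
\Gamma_t(x)=\inf_{0\le y\le x}\bigl\{(1-t)\Gamma(y)+(x-y)/t\bigr\}.
\]
Let $u=u_1$ on $x<0$ and $u=e^{L-\Gamma_t}$ on $x\ge0$. Then $u$ is log-concave and $u\ge u_1$.

By Lemma~\ref{block}(iii), $u(x)=O(\eta)(3/4)^x$ on $x\ge0$, uniformly for small $t$. Also $e^{-\Gamma_t(x)}\le e^{-\Gamma((x-\sqrt t)_+)}+O(t)$, and $e^{-\Gamma}$ is monotone with values in $[0,1]$. So $\eta^{-1}\int(u-u_1)\to0$ as $t\to0$, uniformly in $n$. Fix $t$ with $\int(u-u_1)\le\eta/2$. Then $u$ has mass below $1$.

On $[0,K]$ we have $\Gamma_t\le\min((1-t)\Gamma,K/t)$. Considering $\Gamma\le2K/t$ and $\Gamma>2K/t$ separately gives $u-u_1\ge c_0(e^L-u_1)$ there, for a constant $c_0\in(0,1)$. By \eqref{room}, $\int(p-u)_+\le(1-0.2c_0+o(1))\eta$. Scaling $u$ up to a density contradicts the definition of $\eta$.
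\end{proof}

\section{Discussion and Future Directions}\label{sec:disc}

Above the threshold $\alpha^*$, optimal sample size and linear time are achievable together. Below it, the problem has no solution. Three questions remain open. The first is the numerical value of $\alpha^*$; our proof of $\alpha^*<3$ gives no explicit gap. The second is the sample and time complexity at $\alpha=\alpha^*$ itself. The third is the dependence on $\alpha-\alpha^*$. Our constants are very large because of the templates and the initial search, and we do not know whether a polynomial dependence is possible.

\begin{thebibliography}{CDSS14b}
\bibitem[ADLS17]{ADLS} J. Acharya, I. Diakonikolas, J. Li, L. Schmidt. Sample-optimal density estimation in nearly-linear time. SODA 2017.
\bibitem[BHM22]{BHM} Y. Baraud, H. Halconruy, G. Maillard. Robust density estimation with the $\mathbb L_1$-loss. Applications to the estimation of a density on the line satisfying a shape constraint. arXiv:2205.10524.
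\bibitem[BKM19]{BKM} O. Bousquet, D. Kane, S. Moran. The optimal approximation factor in density estimation. COLT 2019.
\bibitem[Bub15]{Bub} S. Bubeck. Convex optimization: algorithms and complexity. \emph{Found. Trends Mach. Learn.} 8, 2015.
\bibitem[CDSS14a]{CDSSa} S. Chan, I. Diakonikolas, R. Servedio, X. Sun. Efficient density estimation via piecewise polynomial approximation. STOC 2014.
\bibitem[CDSS14b]{CDSSb} S. Chan, I. Diakonikolas, R. Servedio, X. Sun. Near-optimal density estimation in near-linear time using variable-width histograms. NIPS 2014.
\bibitem[CL26]{CL} S. Compton, J. Li. Density estimation for Hellinger via minimum-distance estimators: mixtures of Gaussians, log-concave, and more. arXiv:2606.11469.
\bibitem[DKS16]{DKS} I. Diakonikolas, D. Kane, A. Stewart. Efficient robust proper learning of log-concave distributions. arXiv:1606.03077.
\bibitem[DL01]{DL} L. Devroye, G. Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.
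\bibitem[WLR06]{WLR} M. Warmuth, J. Liao, G. R\"atsch. Totally corrective boosting algorithms that maximize the margin. ICML 2006.
\bibitem[Yat85]{Yat} Y. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.} 13, 1985.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{glue}}\label{app:glue}

Let $\theta=\|u-v\|_B/r(B)$. By averaging, there are points $x_1,x_2$ in the first and last thirds of $B$ where $|\log(u/v)|=O(\theta)$. Let $\ell$ be the linear function that agrees with $\log(u/v)$ at these points. Then $|\ell(x)|=O(\theta)(1+(x-s)/|B|)$ for $x\ge s$.

Put $w=u$ up to $x_1$, $w=\min(u,ve^\ell)$ on $[x_1,x_2]$, and $w=ve^\ell$ from $x_2$ on. The slope of $\log w$ can only drop at $x_1$ and $x_2$, so $w$ is log-concave. By the exponential decay of $v$,
\[
\|w-v\|_{[s,\infty)}\le\|u-v\|_B+\int_s^\infty v\,|e^\ell-1|=O(\theta\,r(B)).\qquad\qed
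\]

\subsection{Step 3 in the Coarse Case}\label{app:Z}

Here the bins are single integers, and the error $O(M_g)$ in Lemma~\ref{cert} may be too large. We show that $f$ can be learned point by point wherever the lattice matters.

\paragraph{The modified step.}
Let $K$ be a large constant depending on $\gamma$, and put $\mu=KM_r\eps^{-1/2}$. If $\mu>1/8$, let $H=\emptyset$. Otherwise let $H$ be the union of the right blocks $[x_j,x_{j+1})$ with $r(\ge x_j)\ge\mu$ and the corresponding left blocks. Put $X=[T]\setminus H$, so that $r(X)\le8\mu$.

Outward from the median, the tail mass of $r$ halves every $O(1/M_r)$ points, by Lemma~\ref{facts}. Cauchy--Schwarz on each such stretch gives $\sum_X\sqrt r=O(\sqrt{\mu/M_r})=O_\gamma(\eps^{-1/4})$.

Compute $\hat f$ from $n$ fresh samples, drawn after the bins are fixed. By McDiarmid's inequality and a union bound over all intervals $H\subseteq[T]$, with probability $1-\delta$ every $r$ satisfies
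\begin{equation}\label{known}
\|\hat f-f\|_X\le\sum_X\sqrt{f/n}+\eps\le2\eps+\sqrt{T\|f-r\|/n}\le3\eps+\gamma\|f-r\|.
\end{equation}

We make three changes in Proposition~\ref{step}:
\begin{itemize}
\item Add $\|\hat f-r\|_X$ to $\Delta(r)$.
\item Let $q=\hat f$ on $X$. On $H$, define $q$ as before, using the intersections of the cells with $H$.
\item On $X$, replace $\psi(p,h,g)$ by the smaller quantity $a\min(p,g)-\min(p,h)$. Call the new payoff $\Psi^X$.
\end{itemize}
The payoff $\Psi^X$ satisfies \eqref{sandwich} and has the same Lipschitz, convexity and monotonicity properties as $\Psi$. So Lemmas~\ref{dp} and~\ref{game} apply to it. We still have $d(q,r)=O(\Delta)$.

By \eqref{far}, $\|f-r\|=O(\tau+\Delta)$. So \eqref{known} gives \eqref{smooth} for $\Psi^X$ with an extra term $O(\gamma\tau)$. It also gives $\Delta(h)=O(\|f-h\|+\eps/\gamma)$. Provided a local solution exists, the proof of Proposition~\ref{step} therefore yields $\Psi^X_f(h,g^*)\le O(\gamma\eta+\gamma\tau)$. The loop in Section~\ref{sec:together} then ends with $d(f,h)\le a\tau+O(\gamma R\tau+R\eps)$, as required. It remains to prove the following.

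\begin{lemma}
There is $h^*\in\LC([T])$ with $\Psi^X_q(h^*,g)\le O(\gamma\eta)$ for all $g\in\cB$.
\end{lemma}
\begin{proof}
If $H=\emptyset$, take $h^*$ nearest to $q$. If $M_r\le\gamma\eta$, use Lemma~\ref{cert} and $\Psi^X\le\Psi$. Assume neither holds. We write $\approx$ and $\lesssim$ for relations that hold up to $O(\gamma\eta)$, in $L_1$ for functions.

Consider the blocks of $H$ and the next $2\lceil1/\gamma\rceil^2$ blocks on each side. For large $K$, the tail mass drops by a factor of at most $3$ from one of these blocks to the next, because atoms have mass at most $M_r$. So each has mass at least $\max(\eta/\gamma^4,M_r\eps^{-1/2})$, and hence size at least $\eps^{-1/2}$. By Lemma~\ref{block}(i), every $g\in\cB$ has log-slopes $O(\sqrt\eps)$ on their union.

As $\|q-r\|\le\eta$, each side has a group of $2\lceil1/\gamma\rceil$ consecutive blocks outside $H$, among these, on which $q\approx r$. Split each group into an inner and an outer half. Let $V$ be the interval that ends with the two groups.

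\emph{A smooth auxiliary problem.}
Let $r_0$ equal $r$ on $V$. Continue it on each side, over all of $\Z$, by exponential decay at rate $C/|B|$. Here $B$ is the last block of $V$ on that side and $C$ is large, so $r_0$ is log-concave. Each new tail has mass $\Omega(\eta/\gamma^4)$. Let $Z=\Theta(1)$ be the mass of $r_0$.

For $|s|=O(\eta)$, obtain $r_s$ by adjusting the right rate so that the mass is $Z+s$. The functions $r_s$ are log-concave and increase with $s$. They satisfy $\sum(r_s-r_0)^2/r_0=O(\gamma^4\eta)$, and they obey the hypothesis on $v$ in Lemma~\ref{glue} at each block of the groups. Let $q'$ equal $q$ on $V$ and $r_s$ elsewhere, with $s=(r-q)(V)$. It has mass $Z$.

For $g\in\cB$, choose a block in each outer half on which $g\approx r$. Let $W_g$ be the interval strictly between them. Gluing gives a log-concave $g'$ that equals $g$ on $W_g$ and is $\approx r_s$ elsewhere, with $s=(r-g)(W_g)$. It has mass $\approx Z$ and log-slopes $O(\sqrt\eps)$. Since the $r_s$ are ordered,
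\[
\sum_{W_g^c}(g'-q')_+\approx\bigl(q(W_g)-g(W_g)\bigr)_+\le\sum_{W_g^c}(g-q)_+.
\]
Thus $\sum(g'-q')_+\lesssim d(q,g)$.

\emph{Passing to $\R$.}
Let $p$ be the linear interpolation of $q'$. Let $\tilde g$ and $\tilde r$ be the log-linear interpolations of $g'$ and $r_0$, scaled to mass $Z$. As the log-slopes are $O(\sqrt\eps)$, these are $\approx$ the linear interpolations. So $\int(\tilde g-p)_+\lesssim d(q,g)$.

Feasibility of $a$ gives a log-concave $\tilde h$ of mass $Z$, independent of $g$, with $\Phi_p(\tilde h,\tilde g)\lesssim(a-1)d(q,g)$. Applying \eqref{sandwich} with competitor $\tilde r$ shows that $\|\tilde h-\tilde r\|=O(\eta)$. Next,
\[
\int(\tilde g-\tilde h)_+-\Phi_p(\tilde h,\tilde g)=\int(1-\tilde h/\tilde g)_+(\tilde g-p)_+\approx0.
\]
Indeed, on blocks of $\tilde r$ of mass at least $\eta/\gamma^2$, the first factor is $O(\gamma)$ by Lemma~\ref{block}(ii). The other blocks have total mass $O(\eta/\gamma^2)$ and lie in the new tails. On them, Cauchy--Schwarz bounds the contribution of $|r_s-r_0|$ by $O(\sqrt{(\eta/\gamma^2)\gamma^4\eta})=O(\gamma\eta)$.

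Let $h'(x)=\int_{x-1/2}^{x+1/2}\tilde h$, which is log-concave on $\Z$. The same binning turns the linear interpolation of $g'$ into $g'+\nabla^2g'/8$, where $\nabla^2$ is the second difference. Now $\nabla^2g'\le O(\eps)g'$ and $\sum\nabla^2g'=0$, so $\|\nabla^2g'\|=O(\eps)$. The same holds for $r_0$. Therefore $\|h'-r_0\|=O(\eta)$ and $\sum(g'-h')_+\lesssim(a-1)d(q,g)$.

Choose a block in each inner half on which $h'\approx r$. Let $W\supseteq H$ be the interval strictly between them, and put $e_g=(h'(W)-g(W))_+$. The masses of $g'$ and $h'$ are both $\approx Z$, so
\begin{equation}\label{center}
\sum_W(g-h')_++e_g\lesssim(a-1)d(q,g).
\end{equation}

\emph{Restoring the tails.}
Let $u$ maximize $\sum_{W^c}\min(q,u)$ over the log-concave functions on $[T]$ that equal $r$ on $W$ and on the inner halves, and that satisfy $\|u-r\|\le C\eta$ and $u(W^c)\le1-h'(W)$.

To get a candidate, glue $r$ on $W_g$ to the tails of $g$. Put $b=\sum_{W_g\setminus W}(r-g)_+$. The result has objective value $\approx\sum_{W^c}\min(q,g)+b$, and its mass on $W^c$ is $\lesssim1-h'(W)+e_g+b$. Cutting mass $e_g+b+O(\gamma\eta)=O(\eta)$ from its far right end makes it a candidate. Hence
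\begin{equation}\label{outer}
\sum_{W^c}\bigl(\min(q,g)-\min(q,u)\bigr)\lesssim e_g.
\end{equation}

Glue $h'$ on $W$ to the tails of $u$. The result is supported in $[T]$ and has mass $\lesssim1$. Normalizing it to a pmf $h^*$ therefore raises the payoff by at most $O(\gamma\eta)$. Since $[T]\setminus W\subseteq X$,
\[
\Psi^X_q(h^*,g)\lesssim\sum_W(g-h')_++\sum_{W^c}\bigl(\min(q,g)-\min(q,u)\bigr)-(a-1)d(q,g).
\]
By \eqref{center} and \eqref{outer}, this is at most $O(\gamma\eta)$.
\end{proof}

\end{document}
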